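\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\bf A short proof of the limit theorems for \\ randomized longest-queue-first scheduling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short proofs of the fluid and diffusion limit theorems of Dieker and Suk for a server that attends to the longest of $d(n)$ queues sampled from $n$ buffers.
The fluid limit, on all of its space scales at once, follows from the strong law of large numbers and one application of Gronwall's inequality.
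The diffusion limit then follows by solving a scalar linear equation.
We use no induction, compactness argument, stopping time, or strong approximation.

The proofs also need less than the original ones. Both theorems hold under weaker initial conditions, and the diffusion limit holds if $d(n)\ll n\ll d(n)^3$, where previously $d(n)\ll n\ll d(n)^2$ was required.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A server shared by many buffers cannot afford to inspect all of them before each task. A cheap alternative is to inspect a random sample and serve the longest queue found. Dieker and Suk \cite{DS} determined how this rule performs when the sample size $d(n)$ grows with the number of buffers $n$. After a change of time scale, the fraction of buffers holding at least $k$ tasks is $d(n)^{-k}$ times a deterministic function, to first order, and the fraction of nonempty buffers has Gaussian fluctuations.

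Each queue length thus has its own space scale, and the original proof treats these scales one at a time. In this paper we show that a single estimate handles all of them.

\paragraph{Our model.}
We work with the model of \cite{DS}. There are $n$ buffers with Poisson arrivals at rate $\lambda<1$ each, and service opportunities occur at total rate $n$. Each opportunity goes to the longest of $d(n)$ randomly drawn queues.

\paragraph{Related works.}
Alanyali and Dashouk \cite{AD} analyzed this policy for a fixed sample size. Our starting point is their representation of the queue length fractions by time-changed Poisson processes \cite[Eq.~(3)]{AD}.

The two theorems proved here, together with the scaling, are due to Dieker and Suk \cite{DS}, and we know of no proof other than theirs. Following Tsitsiklis and Xu \cite{TX}, they pass to tail sums of the queue length fractions. They obtain the fluid limit by induction on the queue length, in four lemmas and two propositions. At each level they show that the next tail sum is negligible, establish an asymptotic Lipschitz property, extract convergent subsequences, and identify the limit. For the diffusion limit they construct an auxiliary Markov process, apply a strong approximation theorem of Kurtz \cite{Kurtz78} to it, and compare it with the original system.

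The method we use instead, comparing a Markov chain with a differential equation through Gronwall's inequality, is classical. It goes back to Kurtz \cite{Kurtz70}; see \cite[Section~11.2]{EK} and Darling and Norris \cite{DN}. Writing a fluctuation process as a continuous function of its noise is also standard \cite{EK,PTW}. General limit theorems for chains with several scales are given in \cite{KKP}, and load balancing with a growing sample size is studied in \cite{BBD,MBLW}. We do not invoke a limit theorem for Markov chains from any of these works.

\paragraph{Our contributions.}
At first sight the classical method does not fit. The first $K$ rescaled fractions do not form a Markov process, and their jump rates depend on $n$ and have no bound uniform in $n$. Three observations remove these obstacles.

First, the levels above $K$ affect the lower ones only through level $K+1$, and we need only an upper bound for that level. Ignoring its departures gives such a bound and closes the system. Second, the rescaled rates are Lipschitz on the whole state space, uniformly in $n$. We therefore need to expand them only at the deterministic limit, which is bounded. Third, the strong law bounds the deviation of a Poisson process by a small multiple of an affine function on the entire half-line. Gronwall's inequality absorbs this error, so no a priori bound on the queue lengths is needed.

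The result is one pathwise inequality, Proposition~\ref{prop:main}, which contains the fluid limit. The diffusion limit follows from the same equations with $K=1$.

\paragraph{Outline of this paper.}
Section~\ref{sec:model} constructs the systems, Section~\ref{sec:results} states the two theorems, and Section~\ref{sec:proofs} proves them. The textbook facts that we use are stated in Appendix~\ref{sec:appendix}.

\section{Model and notation}
\label{sec:model}

Fix $\lambda\in(0,1)$ and positive integers $d=d(n)\to\infty$. In the $n$th system, each of $n$ buffers receives tasks according to its own Poisson process of rate $\lambda$. At the epochs of a Poisson process of rate $n$, the server draws $d$ buffers uniformly with replacement and removes one task from a longest queue in the sample, unless all of them are empty. The arrivals, epochs, and draws are independent.

We write $F_{n,k}(t)$ for the fraction of buffers that hold $k$ or more tasks at time $t$; in particular $F_{n,0}=1$. A sample meets a given fraction $x$ of the buffers with probability
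\[
p(x)=1-(1-x)^d .
\]
The count $nF_{n,k}$ goes up by one when a task joins a queue of length exactly $k-1$. It goes down by one when the longest sampled queue has length exactly $k$. Hence, as in \cite{AD}, we construct the system from the equations
\begin{equation}\label{eq:exact}
\begin{split}
F_{n,k}(t)=F_{n,k}(0)&+\frac1n\,A_k\!\left(\lambda n\int_0^t\big[F_{n,k-1}(s)-F_{n,k}(s)\big]\,\ud s\right)\\
&-\frac1n\,S_k\!\left(n\int_0^t\big[p(F_{n,k}(s))-p(F_{n,k+1}(s))\big]\,\ud s\right),\qquad k\ge1,
\end{split}
\end{equation}
where $A_1,S_1,A_2,S_2,\dots$ are independent unit-rate Poisson processes. In each state finitely many rates are nonzero and their sum is at most $2n$. So \eqref{eq:exact} can be solved from one jump to the next, and its solution is the Markov chain with these rates \cite[Section~6.4]{EK}. The initial states may be random if they are independent of the Poisson processes; hypotheses on them are then meant to hold almost surely.

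An almost sure limit theorem requires all systems to be defined on one probability space. \emph{We use the same Poisson processes for every $n$.} The paper \cite{DS} does not specify a joint construction, but its proof likewise applies the strong law to its driving Poisson processes as if they did not depend on $n$. Remark~\ref{rem:coupling} shows that some such convention is necessary. It has no bearing on convergence in probability or in distribution.

Throughout, $\norm{f}_T=\sup_{0\le t\le T}|f(t)|$, and $\Rightarrow$ denotes convergence in distribution of processes, as defined in the appendix.

\section{Limit theorems}
\label{sec:results}

The theorems concern the rescaled processes
\[
U_{n,k}(t)=d^k\,F_{n,k}(t/d),\qquad k\ge0,
\]
whose limit is described by the following equations.

\begin{definition}\label{def:fluid}
The \emph{fluid limit system} started from $(v_1,\dots,v_K)\in\Rea_+^K$ is the solution of
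\[
u_1'=\lambda-(1-e^{-u_1}),\qquad u_k'=\lambda u_{k-1}-u_k\quad(2\le k\le K),
\]
with $u_k(0)=v_k$ for $1\le k\le K$. We also set $u_0=1$.
\end{definition}

The function $y=e^{u_1}$ solves the linear equation $y'=1-(1-\lambda)y$ with $y(0)\ge1$, so $y\ge1$. The remaining equations are linear with nonnegative forcing. Thus the solution exists for all time, is unique, and is nonnegative.

\begin{theorem}[Fluid limit]\label{thm:fluid}
Let $K\ge1$ be an integer with $n/d^K\to\infty$. Suppose that, for some $v_1,\dots,v_K\in\Rea_+$,
\[
U_{n,k}(0)\to v_k\quad(1\le k\le K)\qquad\text{and}\qquad d^K F_{n,K+1}(0)\to0 .
\]
Then, almost surely, $\norm{U_{n,k}-u_k}_T\to0$ for all $T>0$ and $1\le k\le K$.
\end{theorem}

This implies Theorem~3 of \cite{DS}, which makes the stronger assumption $d^K\sum_{j>K}F_{n,j}(0)\to0$. Our second theorem describes the fluctuations of the first coordinate.

\begin{theorem}[Diffusion limit]\label{thm:diffusion}
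Let $n/d\to\infty$ and $n/d^3\to0$. Suppose that, for some $v_1\in\Rea_+$,
\begin{equation}\label{eq:initial}
\sqrt{n/d}\,\big(U_{n,1}(0)-v_1\big)\to0\qquad\text{and}\qquad\sqrt{nd}\,F_{n,2}(0)\to0 .
\end{equation}
Then $\sqrt{n/d}\,(U_{n,1}-u_1)\Rightarrow Z$, where $Z$ is the unique solution of
\begin{equation}\label{eq:Z}
Z(t)=\sqrt\lambda\,B^{(1)}(t)-\int_0^t\sqrt{1-e^{-u_1(s)}}\,\ud B^{(2)}(s)-\int_0^te^{-u_1(s)}Z(s)\,\ud s
\end{equation}
and $B^{(1)},B^{(2)}$ are independent Wiener processes.
\end{theorem}

This implies Theorem~4 of \cite{DS}, which assumes $n/d^2\to0$ and $\sqrt{nd}\sum_{j\ge2}F_{n,j}(0)\to0$. We do not address Conjecture~5 of \cite{DS} on the fluctuations of the higher coordinates.

\section{Proofs of the limit theorems}
\label{sec:proofs}

We first rescale \eqref{eq:exact}, and then prove the two theorems in turn. We drop the index $n$ from $U_{n,k}$ and from related quantities, and write $\int_0^t f$ for $\int_0^tf(s)\,\ud s$.

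\subsection*{Starting point for the proofs}

Put $N_k=n/d^k$. Multiplying \eqref{eq:exact} by $d^k$ and replacing $t$ by $t/d$ gives, for $1\le k\le K$,
\begin{equation}\label{eq:U}
U_k(t)=U_k(0)+\frac1{N_k}A_k\!\left(N_k\int_0^ta_k\right)-\frac1{N_k}S_k\!\left(N_k\int_0^tb_k\right),
\end{equation}
with the nonnegative rates
\[
a_k=\lambda\left(U_{k-1}-\frac{U_k}{d}\right),\qquad
b_k=d^{k-1}\left[p\!\left(\frac{U_k}{d^k}\right)-p\!\left(\frac{U_{k+1}}{d^{k+1}}\right)\right].
\]
The fluid limit system has the matching form
\begin{equation}\label{eq:u}
u_k(t)=v_k+\int_0^t\alpha_k-\int_0^t\beta_k,\qquad
\alpha_k=\lambda u_{k-1},\qquad
\beta_k=\begin{cases}1-e^{-u_1},&k=1,\\ u_k,&k\ge2.\end{cases}
\end{equation}
We measure level $K+1$ on the scale of level $K$, by setting $W(t)=U_{K+1}(t)/d=d^KF_{n,K+1}(t/d)$. In \eqref{eq:exact} for $k=K+1$, discard the departures and bound $F_{n,K}-F_{n,K+1}$ by $F_{n,K}$. This gives
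\begin{equation}\label{eq:W}
0\le W(t)\le W(0)+\frac1{N_K}A_{K+1}\!\left(N_K\int_0^tw\right),\qquad w=\frac{\lambda U_K}{d}.
\end{equation}

Finally, $p$ is $d$-Lipschitz on $[0,1]$ with $p(0)=0$, and for $x\in[0,1]$,
\begin{equation}\label{eq:p}
\big|p(x)-(1-e^{-dx})\big|\le \tfrac12dx^2,\qquad |p(x)-dx|\le d^2x^2 .
\end{equation}
Indeed, $|e^{-dx}-(1-x)^d|\le d\,|e^{-x}-1+x|\le dx^2/2$, and the second bound follows from the first and $|1-e^{-dx}-dx|\le d^2x^2/2$.

\subsection{Fluid limit}

Fix $T>0$, and let $R\ge1$ be an upper bound for $u_0,\dots,u_K$ on $[0,T]$. The error to be estimated is
\[
E(t)=\sum_{k=1}^K|U_k(t)-u_k(t)|+W(t).
\]
We begin by showing that it controls all the rates.

\begin{lemma}\label{lem:rates}
Let $d\ge R$ and $1\le k\le K$. On $[0,T]$, each of $|a_k-\alpha_k|$, $|b_k-\beta_k|$, and $w$ is at most $2E+2R^2/d$.
\end{lemma}

\begin{proof}
We have $U_j/d\le E+R/d$ for $1\le j\le K+1$, because $U_j\le E+R$ for $j\le K$ and $U_{K+1}/d=W\le E$. This bounds $w$, and it gives
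\[
|a_k-\alpha_k|\le|U_{k-1}-u_{k-1}|+U_k/d\le2E+R/d .
\]
Next let $x=u_k/d^k$, which lies in $[0,1]$. By the Lipschitz property of $p$,
\[
\big|b_k-d^{k-1}p(x)\big|\le|U_k-u_k|+U_{k+1}/d\le2E+R/d .
\]
It remains to see that $|d^{k-1}p(x)-\beta_k|\le R^2/d$. For $k=1$ this is the first bound in \eqref{eq:p}. For $k\ge2$ the second bound gives $|d^{k-1}p(x)-u_k|\le u_k^2/d^{k-1}\le R^2/d$.
\end{proof}

The randomness enters through a single number,
\[
\delta_n=\max_{\Pi}\ \sup_{x\ge0}\ \frac{|\Pi(x)-x|}{N_K+x},
\]
where $\Pi$ ranges over the $2K+1$ processes $A_1,\dots,A_{K+1},S_1,\dots,S_K$.

\begin{proposition}\label{prop:main}
There is a constant $C$, depending only on $K$, $R$, and $T$, such that
\[
\norm{E}_T\le C\left(E(0)+\frac1d+\delta_n\right)
\]
on every sample path with $\delta_n\le1$, provided that $d\ge R$.
\end{proposition}

\begin{proof}
Each of the $2K+1$ Poisson terms in \eqref{eq:U} and \eqref{eq:W} has the form $N^{-1}\Pi(N\int_0^tr)$, where $N\ge N_K$ and $r$ is $a_k$, $b_k$, or $w$. Let $\rho$ be $\alpha_k$, $\beta_k$, or $0$, respectively, so that $0\le\rho\le R$. For $t\le T$, the definition of $\delta_n$ and the bound $r\le R+|r-\rho|$ yield
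\[
\left|\frac1N\Pi\!\left(N\int_0^tr\right)-\int_0^t\rho\right|
\le\delta_n\left(1+\int_0^tr\right)+\int_0^t|r-\rho|
\le\delta_n(1+RT)+2\int_0^t|r-\rho| .
\]
Subtract \eqref{eq:u} from \eqref{eq:U}, take absolute values, sum over $k$, and add \eqref{eq:W}. By Lemma~\ref{lem:rates},
\[
E(t)\le E(0)+(2K+1)\left[\delta_n(1+RT)+\frac{4R^2T}{d}+4\int_0^tE\right].
\]
For fixed $n$ the function $E$ is bounded on $[0,T]$, so Gronwall's inequality (Lemma~\ref{lem:gronwall}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
Almost surely, $\Pi(x)/x\to1$ as $x\to\infty$ for each of the $2K+1$ processes $\Pi$. On this event, for every $\varepsilon>0$ there is a finite $L$ such that $|\Pi(x)-x|\le\varepsilon x+L$ for all $x\ge0$ and all these $\Pi$. Then $\delta_n\le\varepsilon+L/N_K$. Since $N_K\to\infty$ and $\varepsilon$ is arbitrary, $\delta_n\to0$. By hypothesis $E(0)\to0$ and $d\to\infty$, so Proposition~\ref{prop:main} gives $\norm{E}_T\to0$ for every $T$.
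\end{proof}

\begin{remark}[Other joint constructions]\label{rem:coupling}
This remark is not used in the proofs. For arbitrary joint laws of the systems, the almost sure statement can fail. Take independent, initially empty systems with $K=1$ and $d=\lceil n/\log n\rceil$. The $n$th system has no arrival in $[0,1/d]$ with probability $e^{-\lambda n/d}\ge n^{-\lambda}$. By the second Borel--Cantelli lemma, almost surely $U_{n,1}(1)=0$ infinitely often, whereas $u_1(1)>0$.

On the other hand, the joint law is irrelevant if $N_K/\log n\to\infty$. Let $0<\varepsilon\le1$ and $\theta=\pm\varepsilon$. Since $e^\theta-1-\theta\le\theta^2$, the process $\exp\{\theta(\Pi(x)-x)-\theta^2x\}$ is a supermartingale starting at $1$. If $\delta_n>\varepsilon$, one of these $4K+2$ supermartingales exceeds $\exp(\varepsilon^2N_K)$. The maximal inequality and Proposition~\ref{prop:main} therefore give, for $d\ge R$,
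\[
\Prob\Big(\norm{E}_T>C\big(E(0)+1/d+\varepsilon\big)\Big)\le(4K+2)\,e^{-\varepsilon^2N_K}.
\]
The left side depends only on the law of the $n$th system. The right side is summable if $N_K/\log n\to\infty$, so the first Borel--Cantelli lemma applies.
\end{remark}

\subsection{Diffusion limit}

We now take $K=1$. The fluctuation process satisfies an exact linear equation, and we pass to the limit in its explicit solution.

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
Fix $T>0$, and write $N=n/d$ and $Z_n=\sqrt N\,(U_1-u_1)$. The hypotheses say that $N\to\infty$ and that $\sqrt N/d$, $Z_n(0)$, and $\sqrt N\,W(0)$ tend to zero. In particular $E(0)\to0$, so $\norm{E}_T\to0$ almost surely by the preceding proof.

Define
\[
\Delta=a_1-b_1-\big(\lambda-1+e^{-U_1}\big),\qquad c_n=\int_0^1e^{-(1-\theta)u_1-\theta U_1}\,\ud\theta .
\]
Then $e^{-U_1}-e^{-u_1}=-c_n\,(U_1-u_1)$ and $\norm{c_n-e^{-u_1}}_T\le\norm{E}_T\to0$. Let $\widehat A_n(x)=N^{-1/2}(A_1(Nx)-Nx)$, and define $\widehat S_n$ from $S_1$ in the same way. Subtracting \eqref{eq:u} from \eqref{eq:U} gives
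\begin{equation}\label{eq:linear}
Z_n(t)=Y_n(t)-\int_0^tc_nZ_n,
\end{equation}
where
\[
Y_n(t)=\widehat A_n\!\left(\int_0^ta_1\right)-\widehat S_n\!\left(\int_0^tb_1\right)+Z_n(0)+\sqrt N\int_0^t\Delta .
\]

We first show that the term with $\Delta$ vanishes. The first bound in \eqref{eq:p}, together with $p(U_2/d^2)\le W$, gives $|\Delta|\le W+(U_1+U_1^2)/d$. On the event $\{\norm{U_1}_T\le2R\}$, whose probability tends to one, \eqref{eq:W} then yields
\[
\sqrt N\,\norm{\Delta}_T\le\sqrt N\,W(0)+\frac1{\sqrt N}\,A_2\!\left(\frac{2RTN}{d}\right)+\frac{6R^2\sqrt N}{d}.
\]
The outer terms tend to zero, and the middle one has mean $2RT\sqrt N/d\to0$. Hence $\sqrt N\norm{\Delta}_T\to0$ in probability.

The rates $a_1$ and $b_1$ lie in $[0,1]$. By Lemma~\ref{lem:rates}, they converge almost surely to $\lambda$ and $1-e^{-u_1}$, uniformly on $[0,T]$. Lemmas~\ref{lem:fclt} and~\ref{lem:mapping}(i) now show that $Y_n$ converges in distribution to a continuous centered Gaussian process with independent increments and variance $\int_0^t(\lambda+1-e^{-u_1})$ at time $t$. These properties determine its law, so
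\[
Y_n\Rightarrow Y,\qquad Y(t)=\sqrt\lambda\,B^{(1)}(t)-\int_0^t\sqrt{1-e^{-u_1(s)}}\,\ud B^{(2)}(s).
\]

Finally, for bounded measurable $y$ and $c$, the equation $z(t)=y(t)-\int_0^tcz$ has exactly one bounded solution. Applying an integrating factor to $y-z$ shows that it is
\[
\Phi(y,c)(t)=y(t)-\int_0^tc(s)\,y(s)\exp\!\left(-\int_s^tc\right)\ud s .
\]
This formula is continuous in $(y,c)$ for the uniform norm. By \eqref{eq:linear} and Lemma~\ref{lem:mapping}(ii),
\[
Z_n=\Phi(Y_n,c_n)\Rightarrow\Phi(Y,e^{-u_1}),
\]
and the limit is the unique solution $Z$ of \eqref{eq:Z}.
\end{proof}

\appendix
\section{Appendix}
\label{sec:appendix}

Let $D[0,T]$ be the space of right-continuous real functions on $[0,T]$ with left limits, with the Skorokhod topology. For processes on $[0,\infty)$, we write $X_n\Rightarrow X$ if their restrictions converge in distribution in $D[0,T]$ for every $T$. All limits in this paper are continuous, and Skorokhod convergence to a continuous function is uniform convergence. Hence this is the same as convergence of the expectations of all bounded measurable functionals that are continuous for $\norm{\cdot}_T$, which is the notion used in \cite{DS}.

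The first lemma can be found in \cite[Appendix~5]{EK}.

\begin{lemma}[Gronwall's inequality]\label{lem:gronwall}
Let $a,b\ge0$. If $f:[0,T]\to\Rea_+$ is bounded and measurable and $f(t)\le a+b\int_0^tf$ for all $t\le T$, then $\norm{f}_T\le ae^{bT}$.
\end{lemma}

The next lemma is the functional central limit theorem for Poisson processes combined with the random time-change theorem \cite[Section~14]{Bil}. The time changes may depend on the Poisson processes.

\begin{lemma}[Functional central limit theorem]\label{lem:fclt}
Let $A$ and $S$ be independent unit-rate Poisson processes and let $N=N(n)\to\infty$. Put $\widehat A_n(x)=N^{-1/2}(A(Nx)-Nx)$ and $\widehat S_n(x)=N^{-1/2}(S(Nx)-Nx)$. Let $\phi_n,\psi_n:[0,T]\to[0,T]$ be random, continuous, and nondecreasing, and suppose that they converge uniformly, in probability, to deterministic functions $\phi,\psi$. Then
\[
\widehat A_n\circ\phi_n-\widehat S_n\circ\psi_n\Rightarrow B\circ\phi-B'\circ\psi
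\]
in $D[0,T]$, where $B$ and $B'$ are independent Wiener processes.
\end{lemma}

The last lemma consists of Slutsky's theorem and the continuous mapping theorem \cite[Theorems~2.7, 3.1, and~3.9]{Bil}.

\begin{lemma}[Continuous mapping]\label{lem:mapping}
Suppose that $Y_n\Rightarrow Y$ in $D[0,T]$ and that $Y$ has continuous paths.
\begin{enumerate}
\item[(i)] If $\norm{Y_n'-Y_n}_T\to0$ in probability, then $Y_n'\Rightarrow Y$.
\item[(ii)] Suppose that $\norm{c_n-c}_T\to0$ in probability, where $c$ is deterministic and continuous. If $\Phi:D[0,T]^2\to D[0,T]$ is measurable and is continuous for the uniform norm, then $\Phi(Y_n,c_n)\Rightarrow\Phi(Y,c)$.
\end{enumerate}
\end{lemma}

\end{document}
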